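# Eberhard's theorem for smooth polytopes and toric threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the numbers of non-hexagonal faces that a smooth 3-polytope can have. The only constraints are Euler's relation and Delaunay's condition that some face is a triangle or a quadrilateral. For smooth complete toric threefolds, Euler's relation is the only constraint. We also show that every possible number of hexagons of a fullerene is attained by a fullerene that supports a smooth complete toric threefold.

## 1. Introduction

All polytopes in this paper are three-dimensional, and *face* means two-dimensional face. A lattice polytope is *smooth* if its normal fan is non-singular, so smooth polytopes correspond to polarized smooth projective toric threefolds. More generally, the underlying simplicial complex of a complete non-singular fan in $\mathbb R^3$ is dual to a simple polytope $P$, by Steinitz's theorem. In this case we say that $P$ *supports a toric manifold*.

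Two questions ask how far these conditions restrict the combinatorics of $P$.

Ewald asked in 1986 which simple polytopes have smooth realizations (see [HH, Question 1.2]). Delaunay [De] found the following obstruction, and other proofs were given by Ayzenberg [Ay] and by Haase and Huang [HH, Theorem 4.1]:

$$\text{every smooth polytope has a triangular or a quadrilateral face.}\tag{1.1}$$

In the positive direction, Haase and Huang realized all simple polytopes with at most nine faces.

Suyama [Su, Problem 1] asked whether every simple polytope supports a toric manifold. He proved this when at most $18$ faces have five or more edges.

Let $p_k(P)$ be the number of $k$-gonal faces of a simple polytope $P$. Euler's relation reads

$$\sum_{k\ge3}(6-k)\,p_k=12,\tag{1.2}$$

and it does not involve $p_6$. Call a finitely supported sequence $p=(p_k)_{k\ge 3,\,k\ne6}$ of nonnegative integers *admissible* if it satisfies (1.2). We say that $P$ *realizes* $p$ if $p_k(P)=p_k$ for all $k\neq6$. Eberhard [Eb] proved that every admissible sequence is realized by a simple polytope (see [Gr, §13.3]).

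We solve Eberhard's problem for both classes above. This answers the questions of Ewald and Suyama at the level of the sequences $p$.

**Theorem 1.1** (Propositions 4.4, 5.4 and 6.1). *Let $p$ be an admissible sequence.*

1. *It is realized by a smooth polytope if and only if $p_3+p_4>0$.*
2. *It is always realized by a simple polytope that supports a toric manifold.*

*In both statements, the realizations can be chosen with infinitely many different values of $p_6$.*

The polytopes constructed for (1) arise from a simplex by cutting off vertices and edges. Eberhard's theorem is not used, so we also obtain a proof of it.

A *fullerene* is a simple polytope whose faces are pentagons and hexagons. Grünbaum and Motzkin [GM] proved that a fullerene with $n$ hexagons exists if and only if $n\ne1$. No fullerene is smooth, by (1.1). Without projectivity we have the following.

**Theorem 1.2** (Proposition 6.3 and Example 6.4). *For every nonnegative integer $n\neq1$, some fullerene with $n$ hexagons supports a toric manifold. The truncated icosahedron supports a toric manifold.*

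We do not characterize the realizable combinatorial types. In particular, Suyama's problem for individual polytopes is not settled here.

Building a polytope from two caps and a tube of hexagons is an idea of [GM]. Cutting off vertices and edges is the usual description of equivariant blow-ups [Od]. The difficulty is to produce the caps and all the prescribed large faces by such cuts alone.

Section 2 treats one example. In Section 3 we encode cuts by moves on cyclic words. Sections 4 and 5 construct the smooth polytopes, for $3p_3+2p_4\le8$ and $3p_3+2p_4\ge9$ respectively. Section 6 deals with non-projective toric manifolds.

## 2. A first example

Take $p_3=4$ and $p_5=p_7=1$. We begin with a smooth triangular prism. Its top and bottom have normal vectors $e=(0,0,1)$ and $-e$, and its sides have normal vectors
$$a=(1,0,0),\qquad b=(0,1,0),\qquad c=(-1,-1,0).$$
We name each face by its normal vector. When a vertex or an edge is cut off, the normal vector of the new face is the sum of those of the faces that contained it.

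We want $a$ to become a heptagon and $b,c$ to become hexagons, so these faces lack $(3,2,2)$ edges. First add the face $d=e+a+b$, which is to become a hexagon. The faces $a,d,b,c$ around $e$ now lack $(2,3,1,2)$ edges.

Next add $f=e+b$ and then $b+d+f$. This completes the hexagon $b$ and separates it from $e$. If $f$ is to remain a pentagon, the faces $a,d,f,c$ around $e$ lack $(2,1,0,1)$ edges.

Finally add $e+a+d$ and $e+a+c$. The result is a smooth polytope with four triangles, one pentagon, one heptagon and four hexagons.

At each step we needed only the cyclic list of missing edges around $e$. We now make this bookkeeping precise.

## 3. Truncations and cyclic words

We use the following standard fact (see [CLS, §3.3 and §11.1]). The star subdivision of a non-singular projective fan at the sum of the generators of one of its cones is again non-singular and projective. Hence, if a simple polytope has a smooth realization, then so does the polytope obtained by cutting off one of its vertices or edges.

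Write $|G|$ for the number of edges of a face $G$.

**Definition 3.1.** A *configuration* consists of

- a simple polytope that has a smooth realization,
- a face $F$, called the *lid*, and
- an integer $\tau(G)\ge|G|$, called the *target*, for every face $G\ne F$.

We require $\tau(G)=|G|$ whenever $G$ is not adjacent to $F$.

Let $F_1,\dots,F_k$ be the faces adjacent to $F$, in cyclic order. The *word* of the configuration is
$$(\tau(F_1)-|F_1|,\dots,\tau(F_k)-|F_k|),$$
considered up to rotation and reversal. Its *content* is the multiset of all targets different from $6$.

The simplex and the prisms have smooth realizations, and they give our initial configurations.

- $\Delta(x_1,x_2,x_3)$ is a simplex with word $(x_1,x_2,x_3)$. Its targets are $x_i+3$.
- $\Pi(x_1,\dots,x_k)$ is a $k$-gonal prism with one base as lid and with word $(x_1,\dots,x_k)$. The sides have targets $x_i+4$, and the other base has target $k$.

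**Lemma 3.2.** *Each of the following moves turns a configuration into a configuration, provided that the new entries are nonnegative:*
$$\begin{aligned}
\mathsf E_t&:\ (\dots,x,0,y,\dots)\to(\dots,x-1,\ \underline{t-4},\ y-1,\dots),\\
\mathsf V_t&:\ (\dots,x,y,\dots)\to(\dots,x-1,\ \underline{t-3},\ y-1,\dots),\\
\mathsf T_t&:\ (\dots,x,1,y,\dots)\to(\dots,x-2,\ \underline{t-5},\ y-1,\dots).
\end{aligned}$$
*The underlined entry belongs to a new face with target $t$. The move $\mathsf T_t$ also creates a face with target $3$. No other faces are created, and the old targets are unchanged.*

*Proof.* For $\mathsf E_t$, let $F_i$ be the face with entry $0$, and cut off the edge $F\cap F_i$. A new quadrilateral $G$ takes the place of $F_i$ among the neighbours of $F$. The faces $F_{i-1}$ and $F_{i+1}$ gain one edge each, and all other faces keep their sizes. The face $F_i$ has already reached its target.

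For $\mathsf V_t$, cut off the vertex $F\cap F_i\cap F_{i+1}$. A new triangle appears between $F_i$ and $F_{i+1}$. These two faces and the lid gain one edge each.

For $\mathsf T_t$, let $F_i$ be the face with entry $1$. Cut off the edge $F\cap F_i$, creating $G$ as above, and then cut off the vertex $F_{i-1}\cap F_i\cap G$. In total $F_{i-1}$ gains two edges, while $F_i$ and $F_{i+1}$ gain one each. Thus $F_i$ reaches its target. The face $G$ is a pentagon, and the new triangle is not adjacent to $F$. ∎

Since words may be reversed, $\mathsf T_t$ can be applied in either direction. In a chain of moves we keep the positions of the entries fixed and underline the new entry.

We write $0^k$ for the zero word of length $k$. When it is reached, all targets are attained and the lid is a $k$-gon. We say that a word *closes with* a multiset $C$ if some chain leads from it to a zero word, such that the new targets together with the final size of the lid form $C$ after the $6$'s are deleted.

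Exponents in multisets denote multiplicities, and $\sqcup$ denotes the sum of multisets. The *weight* of a multiset $M$ is
$$w(M)=\sum_{t\in M}(6-t).$$
We call $t$ *large* if $t\ge7$. For an admissible sequence $p$, let $Q$ be the multiset containing each $k\neq 6$ exactly $p_k$ times. Then $w(Q)=12$, and in particular
$$3p_3+2p_4+p_5\ge12.\tag{3.1}$$
From now on, all multisets consist of integers $t\ge3$ with $t\ne6$.

## 4. Hexagonal lids

Put $H(c)=(c,0,1,1,1,1)$.

**Lemma 4.1.** *Each of $\{5^6\}$, $\{4^2,5^2\}$, $\{3,5^3\}$ and $\{3,4,5\}$ is the content of a configuration with word $H(2)$.*

*Proof.* In the order listed, use
$$\begin{aligned}
&\Pi(2,1,1,1,1)\xrightarrow{\mathsf V_5}(1,\underline2,0,1,1,1),\\
&\Pi(2,2,2,1)\xrightarrow{\mathsf V_5}(2,1,\underline2,1,1)\xrightarrow{\mathsf V_4}(2,0,\underline1,1,1,1),\\
&\Pi(1,2,2)\xrightarrow{\mathsf V_6}(0,2,1,\underline3)\xrightarrow{\mathsf E_6}(\underline2,1,1,2)\xrightarrow{\mathsf V_5}(1,1,1,1,\underline2)\xrightarrow{\mathsf V_5}(0,1,1,1,1,\underline2),\\
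&\Delta(2,1,3)\xrightarrow{\mathsf V_6}(1,1,2,\underline3)\xrightarrow{\mathsf V_6}(1,1,1,\underline3,2)\xrightarrow{\mathsf V_3}(1,1,1,2,\underline0,1).\qquad∎
\end{aligned}$$

**Lemma 4.2.** *Let $M$ consist of $5$'s and large integers, with $w(M)=0$. Then some chain from $H(2)$ to $H(2)$ adds exactly $M$ to the content.*

*Proof.* We have
$$H(2)\xrightarrow{\mathsf E_t}(1,\underline{t-4},0,1,1,1)=H(t-4)\tag{4.1}$$
and
$$\begin{aligned}
H(c)&\xrightarrow{\mathsf E_6}(c-1,\underline2,0,1,1,1)\xrightarrow{\mathsf E_6}(c-1,1,\underline2,0,1,1)\\
&\xrightarrow{\mathsf E_6}(c-1,1,1,\underline2,0,1)\xrightarrow{\mathsf E_5}(c-1,1,1,1,\underline1,0)=H(c-1).
\end{aligned}\tag{4.2}$$
For each large $t\in M$, apply (4.1) once and then (4.2) $t-6$ times. Since $w(M)=0$, this creates the right number of $5$'s. ∎

**Lemma 4.3.** *The word $H(2)$ closes with each of $\{4,5^4\}$, $\{4^2,5^2\}$ and $\{3,5^3\}$.*

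*Proof.* Begin with $H(2)\xrightarrow{\mathsf E_5}U=(1,\underline1,0,1,1,1)$. In the order listed, continue with
$$\begin{aligned}
U&\xrightarrow{\mathsf E_5}(1,0,\underline1,0,1,1)\xrightarrow{\mathsf E_5}(1,0,0,\underline1,0,1)\xrightarrow{\mathsf E_5}(1,0,0,0,\underline1,0)\xrightarrow{\mathsf E_4}0^6,\\
U&\xrightarrow{\mathsf E_6}(1,0,\underline2,0,1,1)\xrightarrow{\mathsf E_5}(1,0,1,\underline1,0,1)\xrightarrow{\mathsf E_4}(0,\underline0,0,1,0,1)\xrightarrow{\mathsf E_4}0^6,\\
U&\xrightarrow{\mathsf E_5}(1,0,\underline1,0,1,1)\xrightarrow{\mathsf E_6}(1,0,0,\underline2,0,1)\xrightarrow{\mathsf E_6}(1,0,0,1,\underline2,0)\\
&\xrightarrow{\mathsf E_6}(0,0,0,1,1,\underline2)\xrightarrow{\mathsf T_5}0^6.\qquad∎
\end{aligned}$$

**Proposition 4.4.** *If $p$ is admissible and $0<3p_3+2p_4\le8$, then $p$ is realized by a smooth polytope for every sufficiently large $p_6$.*

*Proof.* There are nine possible pairs $(p_3,p_4)$. Each occurs in the table below as the numbers of $3$'s and $4$'s in $B\sqcup C$.

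| | $C=\{4,5^4\}$ | $C=\{4^2,5^2\}$ | $C=\{3,5^3\}$ |
|---|---|---|---|
| $B=\{5^6\}$ | $(0,1)$ | $(0,2)$ | $(1,0)$ |
| $B=\{4^2,5^2\}$ | $(0,3)$ | $(0,4)$ | $(1,2)$ |
| $B=\{3,5^3\}$ | $(1,1)$ | | $(2,0)$ |
| $B=\{3,4,5\}$ | | | $(2,1)$ |

Choose $B$ and $C$ accordingly. Since $w(B\sqcup C)=12$, inequality (3.1) shows that $Q$ has at least as many $5$'s as $B\sqcup C$. Hence $Q=B\sqcup M\sqcup C$ with $M$ as in Lemma 4.2. Lemmas 4.1, 4.2 and 4.3 now give the polytope.

For $t=6$, the move (4.1) preserves the word $H(2)$ and adds one hexagon. It can be repeated any number of times. ∎

## 5. Quadrilateral lids

Put
$$D(c)=(c,0,2,0),\qquad D'(c)=(c,1,0,1),\qquad S(c)=(c,0,1,1).$$
Without changing the content we can make the moves
$$D'(c)\xrightarrow{\mathsf E_6}(c,0,\underline2,0)=D(c),\qquad D(2)\xrightarrow{\mathsf E_6}(1,\underline2,1,0)=D'(2),\tag{5.1}$$
and, for $c\ge2$,
$$D(c)\xrightarrow{\mathsf E_6}(c-1,\underline2,1,0)\xrightarrow{\mathsf E_6}(c-2,2,0,\underline2).\tag{5.2}$$

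**Lemma 5.1.** *Each of $\{3^2\}$, $\{4^3\}$ and $\{3,4^2,7\}$ is the content of a configuration with word $D'(2)$. For large $t$, each of $\{3^2,5,t\}$ and $\{4^3,5,t\}$ is the content of a configuration with word $D'(t-5)$.*

*Proof.* In the order listed, use
$$\begin{aligned}
&\Pi(2,2,2)\xrightarrow{\mathsf V_3}(2,1,\underline0,1),\\
&\Pi(2,0,2,0)\xrightarrow{\mathsf E_6}(1,\underline2,1,0),\\
&\Delta(4,1,3)\xrightarrow{\mathsf V_4}(3,1,2,\underline1)\xrightarrow{\mathsf T_6}(2,\underline1,0,1),\\
&\Pi(t-4,2,2)\xrightarrow{\mathsf V_6}(t-5,\underline3,1,2)\xrightarrow{\mathsf T_5}(t-5,1,\underline0,1),\\
&\Pi(t-4,0,1,2)\xrightarrow{\mathsf E_6}(t-5,\underline2,0,2)\xrightarrow{\mathsf E_4}(t-5,1,\underline0,1).\qquad∎
\end{aligned}$$

The next lemma is the main step.

**Lemma 5.2.** *Let $c\ge2$. Let $M$ be a multiset with $w(M)=c-2$ in which the multiplicity of $5$ is not $1$. If there is a configuration with word $D'(c)$ and content $B$, then there is one with word $D(2)$ and content $B\sqcup M$.*

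*Proof.* First set aside as many pairs $\{4,8\}$ from $M$ as possible. They have weight $0$ and will be added last. What remains does not contain both a $4$ and an $8$.

We add the remaining elements a few at a time. After each step the word will be $D(c)$, $D'(c)$ or $S(c)$, where
$$c\ge2\quad\text{and}\quad w(R)=c-2\tag{5.3}$$
and $R$ is the multiset of elements still to be added. Whenever $D'(c)$ occurs at the start or at the end of a step, we pass to $D(c)$ by (5.1).

When $c=2$, a large $t$ can be added by
$$\begin{aligned}
D(2)&\xrightarrow{\mathsf E_6}(1,\underline2,1,0)\xrightarrow{\mathsf E_t}(0,2,0,\underline{t-4})=D(t-4),\\
S(2)&\xrightarrow{\mathsf E_t}(1,\underline{t-4},0,1)=S(t-4).
\end{aligned}\tag{5.4}$$

*Pentagons.* Suppose that $M$ contains $5$'s, so it contains at least two. For $c\ge3$ we have
$$\begin{aligned}
D(c)&\xrightarrow{\mathsf E_5}(c-1,\underline1,1,0)=S(c-1),\\
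S(c)&\xrightarrow{\mathsf E_6}(c-1,\underline2,0,1)\xrightarrow{\mathsf E_5}(c-1,1,\underline1,0)=S(c-1),\\
S(c)&\xrightarrow{\mathsf E_5}(c-1,\underline1,0,1)=D'(c-1).
\end{aligned}$$
Use the first line for the first $5$, the third line for the last $5$, and the second line for all the others. If $c=2$ while $5\in R$, then $R$ contains a large element by (5.3), and we add it by (5.4) before continuing. After this the word is $D(c)$ and $5\notin R$.

*The other faces.* We use the following six steps, where $\Rightarrow$ stands for (5.2).

(a) For $c\ge4$, add $\{4\}$:
$$D(c)\Rightarrow(c-2,2,0,2)\xrightarrow{\mathsf E_4}(c-2,1,\underline0,1)=D'(c-2).$$

(b) For $c\ge5$, add $\{3\}$:
$$D(c)\Rightarrow(c-2,2,0,2)\xrightarrow{\mathsf E_6}(c-2,1,\underline2,1)\xrightarrow{\mathsf T_6}(c-3,\underline1,0,1)=D'(c-3).$$

(c) For $t\ge7$, add $\{3,t\}$:
$$D(4)\Rightarrow(2,2,0,2)\xrightarrow{\mathsf E_t}(2,1,\underline{t-4},1)\xrightarrow{\mathsf T_6}(0,\underline1,t-5,1)=D'(t-5).$$

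(d) For $t\ge8$, add $\{3,t\}$:
$$D(3)\Rightarrow(1,2,0,2)\xrightarrow{\mathsf E_t}(1,1,\underline{t-4},1)\xrightarrow{\mathsf T_6}(0,\underline1,t-6,1)=D'(t-6).$$

(e) Add $\{3,7^2\}$:
$$D(3)\xrightarrow{\mathsf E_7}(2,\underline3,1,0)\xrightarrow{\mathsf E_6}(1,3,0,\underline2)\xrightarrow{\mathsf T_7}(\underline2,1,0,1)=D'(2).$$

(f) Suppose that the word is $D(3)$ and that the face with entry $2$ has target $6$. For $t\ge7$, add $\{4,t\}$ by raising that target to $t$ and then applying
$$(3,0,t-4,0)\xrightarrow{\mathsf E_4}(2,\underline0,t-5,0)=D(t-5).$$

All these steps preserve (5.3). We claim that one of them, or (5.4), applies as long as $R$ is nonempty.

Since $w(R)\ge0$, the multiset $R$ contains a $3$ or a $4$. If it contains some $s\in\{3,4\}$ with $6-s\le c-2$, use (a) or (b). Otherwise $c\le4$, and (5.3) forces $R$ to contain a large element $t$. There are four cases.

- If $c=2$, use (5.4).
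- If $c=4$, then $4\notin R$, so $3\in R$. Use (c).
- If $c=3$ and $4\notin R$, then $3\in R$. Use (d) if $R$ has an element at least $8$. Otherwise $R=\{3^a,7^b\}$ with $3a-b=1$, so $b\ge2$ and (e) applies.
- If $c=3$ and $4\in R$, use (f).

It remains to check the hypothesis of (f). Unless the previous step was (f), the word $D(3)$ was produced by (5.1) or (5.4). In both cases its entry $2$ was created by $\mathsf E_6$, as required. The previous step cannot have been (f): that step ends at $D(3)$ only for $t=8$, and we set aside all pairs $\{4,8\}$.

Thus we exhaust $R$, and by (5.3) the word is then $D(2)$. Finally, each pair $\{4,8\}$ is added by (5.4), step (a) and (5.1), which return to $D(2)$. ∎

**Lemma 5.3.** *The word $D(2)$ closes with each of $\{3^2\}$, $\{4^3\}$, $\{4^2,5^2\}$, $\{3,5^3\}$ and $\{3,4,5\}$.*

*Proof.* Recall that the final size of the lid is counted. In the order listed, use
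$$\begin{aligned}
D(2)&\xrightarrow{\mathsf E_6}(1,\underline2,1,0)\xrightarrow{\mathsf V_3}(0,\underline0,1,1,0)\xrightarrow{\mathsf V_3}0^6,\\
D(2)&\xrightarrow{\mathsf E_4}(1,\underline0,1,0)\xrightarrow{\mathsf E_4}0^4,\\
D(2)&\xrightarrow{\mathsf E_5}(1,\underline1,1,0)\xrightarrow{\mathsf E_5}(0,1,0,\underline1)\xrightarrow{\mathsf E_4}0^4,\\
D(2)&\xrightarrow{\mathsf E_5}(1,\underline1,1,0)\xrightarrow{\mathsf E_6}(0,1,0,\underline2)\xrightarrow{\mathsf E_5}(\underline1,0,0,1)\xrightarrow{\mathsf V_3}0^5,\\
D(2)&\xrightarrow{\mathsf E_5}(1,\underline1,1,0)\xrightarrow{\mathsf E_6}(0,1,0,\underline2)\xrightarrow{\mathsf E_6}(\underline2,0,0,1)\xrightarrow{\mathsf V_4}(1,0,0,0,\underline1)\xrightarrow{\mathsf V_3}0^6.\qquad∎
\end{aligned}$$

**Proposition 5.4.** *If $p$ is admissible and $3p_3+2p_4\ge9$, then there is an integer $n_0$ such that $p$ is realized by a smooth polytope with $p_6=n_0+2j$ for every $j\ge0$.*

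*Proof.* We have $p_3\ge2$ or $p_4\ge3$, so $Q$ contains $B=\{3^2\}$ or $B=\{4^3\}$. Let $a$ and $b$ be the numbers of $3$'s and $4$'s in $Q\setminus B$. Then
$$3a+2b\ge3\qquad\text{and}\qquad 3a+2b+p_5\ge6,$$
the latter by (3.1). Hence $Q\setminus B$ contains a multiset $C$ as follows.

- If $a\ge2$ or $b\ge3$, take $C=\{3^2\}$ or $C=\{4^3\}$.
- If $(a,b)=(0,2)$, take $C=\{4^2,5^2\}$.
- If $(a,b)=(1,0)$, take $C=\{3,5^3\}$.
- If $(a,b)=(1,1)$, or if $(a,b)=(1,2)$ and $p_5>0$, take $C=\{3,4,5\}$.

The only case left is $(a,b,p_5)=(1,2,0)$. Then $w(Q)=12$ gives $Q=B\sqcup\{3,4^2,7\}$. We start with the content $\{3,4^2,7\}$ by Lemma 5.1, pass to $D(2)$, and close with $B$ by Lemma 5.3.

In the other cases write $Q=B\sqcup M\sqcup C$, so that $w(M)=0$. If the multiplicity of $5$ in $M$ is not $1$, start with the content $B$ and apply Lemma 5.2 to $M$. If it is $1$, then $M$ contains a large element $t$. Start with the content $B\sqcup\{5,t\}$ and the word $D'(t-5)$, and apply Lemma 5.2 to $M\setminus\{5,t\}$, which has weight $t-7$.

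In both situations we reach the word $D(2)$ with content $B\sqcup M$, and we close with $C$. Before closing, the two moves in (5.1) can be used any number of times to add two hexagons. ∎

Propositions 4.4 and 5.4, together with (1.1), prove Theorem 1.1(1). They also prove Theorem 1.1(2) when $p_3+p_4>0$.

## 6. Non-projective toric manifolds

When $p_3=p_4=0$, we need an operation that destroys projectivity. We use Suyama's operation $C_k$ [Su, Lemma 4].

Let $v$ be a ray generator of a complete non-singular fan, with neighbours $v_1,\dots,v_k$ in cyclic order. Put $u_i=v+v_i$, and replace each $\operatorname{Cone}(v,v_i,v_{i+1})$ by
$$\operatorname{Cone}(v,u_i,u_{i+1}),\qquad\operatorname{Cone}(v_i,u_i,u_{i+1}),\qquad\operatorname{Cone}(v_i,v_{i+1},u_{i+1}).$$
The result is a complete non-singular fan. The degree of $v$ is unchanged, the degree of each $v_i$ increases by one, and each $u_i$ has degree $5$.

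**Proposition 6.1.** *Every admissible sequence with $p_3=p_4=0$ is realized, for every sufficiently large $p_6$, by a simple polytope that supports a toric manifold.*

*Proof.* The case $Q=\{5^{12}\}$ is Proposition 6.3 below. Otherwise $Q=\{5^6\}\sqcup M\sqcup\{5^6\}$, where $M$ is nonempty and satisfies the hypothesis of Lemma 4.2.

Start with the content $\{5^6\}$ by Lemma 4.1, add any number of hexagons by (4.1), and follow the proof of Lemma 4.2. Its last step is (4.2) with $c=3$. Replace the final move of that step by
$$(2,1,1,2,0,1)\xrightarrow{\mathsf E_6}(2,1,1,1,\underline2,0)\xrightarrow{\mathsf E_5}(1,1,1,1,1,\underline1).$$
The content is now $\{5^6\}\sqcup M$. The lid is a hexagon, and each of its neighbours lacks one edge.

Apply $C_6$ to the normal fan at the ray of the lid. This supplies the missing edges and adds six pentagons. ∎

For fullerenes we use a direct construction. Let $x_1,\dots,x_k$ be the ray generators, in cyclic order, of a complete non-singular fan in $\mathbb R^2$. Indices $i$ are read modulo $k$. Choose integers $n_i\ge1$, and linear words $W_i$ consisting of $n_i-1$ letters $\mathsf L$ and $n_{i+1}-1$ letters $\mathsf R$.

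The $\mathsf L$'s divide $W_i$ into $n_i$ possibly empty blocks of $\mathsf R$'s. Let $r_i=(r_{i,1},\dots,r_{i,n_i})$ be their lengths. Similarly, let $l_i=(l_{i,1},\dots,l_{i,n_i})$ be the lengths of the blocks of $\mathsf L$'s into which the $\mathsf R$'s divide $W_{i-1}$.

**Lemma 6.2.** *There is a complete non-singular fan with ray generators $\pm e=\pm(0,0,1)$ and $v_{i,j}=(x_i,j)$, for $1\le j\le n_i$, in which $\pm e$ have degree $k$ and $v_{i,j}$ has degree $4+l_{i,j}+r_{i,j}$.*

*Proof.* Read $W_i$ as a lattice path from $(1,1)$ to $(n_i,n_{i+1})$, with $\mathsf L=(1,0)$ and $\mathsf R=(0,1)$. To a step starting at $(j,j')$, assign
$$\operatorname{Cone}(v_{i,j},v_{i,j+1},v_{i+1,j'})\quad\text{or}\quad\operatorname{Cone}(v_{i,j},v_{i+1,j'},v_{i+1,j'+1}),$$
according as it is $\mathsf L$ or $\mathsf R$. Add $\operatorname{Cone}(-e,v_{i,1},v_{i+1,1})$ and $\operatorname{Cone}(e,v_{i,n_i},v_{i+1,n_{i+1}})$. All these cones have determinant $\pm\det(x_i,x_{i+1})=\pm1$.

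For $\alpha,\beta>0$, the numbers $\alpha j+\beta j'$ increase strictly along the path. They divide the vertical line over $\alpha x_i+\beta x_{i+1}$ into intervals, which are exactly its intersections with our cones. Hence the cones subdivide $\operatorname{Cone}(x_i,x_{i+1})\times\mathbb R$. Consecutive subdivisions agree on their common half-plane, so together they form a complete fan.

The generator $v_{i,j}$ has two neighbours in its own half-plane, $1+r_{i,j}$ neighbours over $x_{i+1}$, and $1+l_{i,j}$ neighbours over $x_{i-1}$. ∎

**Proposition 6.3.** *For every nonnegative integer $n\ne1$, some fullerene with $n$ hexagons supports a toric manifold.*

*Proof.* Write $n+10=5N+s$ with $N\ge2$ and $0\le s\le4$. Then $(N,s)\ne(2,1)$. Apply Lemma 6.2 with $k=5$, taking $n_i=N+1$ for $1\le i\le s$ and $n_i=N$ otherwise. The fan has $5N+s+2=n+12$ rays.

If $n_i=n_{i+1}$, take $W_i=(\mathsf{LR})^{n_i-1}$. This gives
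$$r_i=(0,1,\dots,1),\qquad l_{i+1}=(1,\dots,1,0).$$
If $s>0$, the two remaining words are $W_s=\mathsf L(\mathsf{LR})^{N-1}$ and $W_5=(\mathsf{LR})^{N-1}\mathsf R$. They give
$$\begin{aligned}
r_s&=(0,0,1,\dots,1),& l_{s+1}&=(2,1,\dots,1,0),\\
r_5&=(0,1,\dots,1,2),& l_1&=(1,\dots,1,0,0).
\end{aligned}$$

In the sum $l_i+r_i$, an entry $2$ always meets an entry $0$. Two zeros meet only if $i=s=1$ and $N=2$, which is excluded. Thus every degree is $5$ or $6$. By (1.2), exactly twelve degrees equal $5$, so $n$ of them equal $6$. ∎

**Example 6.4.** Take $k=5$, all $n_i=6$, and all $W_i=\mathsf{LLRLRLRLRR}$. Then
$$r_i=(0,0,1,1,1,2),\qquad l_i=(2,1,1,1,0,0),$$
so $v_{i,1},\dots,v_{i,6}$ have degrees $6,5,6,6,5,6$. The lattice path of $W_i$ avoids $\{2,5\}\times\{2,5\}$, and the neighbours of $\pm e$ have degree $6$. We obtain a fullerene with $32$ faces and no adjacent pentagons. The only such fullerene is the truncated icosahedron.

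Two questions remain. Proposition 5.4 produces only one parity of $p_6$, which leads to the first.

**Question 6.5.** Let $p$ be admissible with $p_3+p_4>0$. Are all but finitely many of the values of $p_6$ attained by simple realizations of $p$ also attained by smooth ones?

By Theorem 1.1(2), the numbers of non-hexagonal faces alone can never prevent a simple polytope from supporting a toric manifold. For fullerenes, Theorem 1.2 shows that the number of hexagons cannot do so either. The following special case of Suyama's problem therefore needs finer information.

**Question 6.6.** Does every fullerene support a toric manifold?

## References

[Ay] A. Ayzenberg, *Toric manifolds over 3-polytopes*, arXiv:1607.03377.

[CLS] D. Cox, J. Little and H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

[De] C. Delaunay, *On hyperbolicity of toric real threefolds*, Int. Math. Res. Not. (2005), no. 51, 3191–3201.

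[Eb] V. Eberhard, *Zur Morphologie der Polyeder*, Teubner, Leipzig, 1891.

[Gr] B. Grünbaum, *Convex Polytopes*, 2nd ed., Graduate Texts in Mathematics 221, Springer, 2003.

[GM] B. Grünbaum and T. S. Motzkin, *The number of hexagons and the simplicity of geodesics on certain polyhedra*, Canad. J. Math. 15 (1963), 744–751.

[HH] C. Haase and K. Huang, *Smooth 3-polytopes*, arXiv:2612.37894.

[Od] T. Oda, *Convex Bodies and Algebraic Geometry*, Springer, 1988.

[Su] Y. Suyama, *Simplicial 2-spheres obtained from non-singular complete fans*, arXiv:1409.3713.
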